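# Projections asymptotically do not improve the Busemann–Petty constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zvavitch showed that for $n\ge5$ a symmetric convex body in $\mathbb R^n$ can have smaller central hyperplane sections and smaller hyperplane projections than another, and yet have larger volume. We prove that the best constant in this simultaneous problem equals the best constant in the Busemann–Petty problem up to a factor $1-O(n^{-1/24})$. In particular, it exceeds $1.16$ for large $n$. Volume ratios arbitrarily close to the Busemann–Petty constant remain possible when all projections must be smaller by a factor of order $\sqrt n$, which is the optimal order. For every $n\ge5$ we also construct one pair of bodies that is a counterexample for sections of all dimensions $4,\dots,n-1$ and projections of all dimensions $2,\dots,n-1$. Both ranges are optimal.

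## 1. Introduction

Throughout, a *body* is an origin-symmetric convex body in $\mathbb R^n$, $n\ge2$. We write $|\cdot|$ for volume in the appropriate dimension and for the Euclidean norm, and $P_E$ for orthogonal projection onto $E$. The letters $c,C$ denote positive absolute constants.

Let $\mathrm{BP}_n$ be the supremum of $|K|/|L|$ over pairs of bodies with
$$|K\cap\xi^\perp|\le |L\cap\xi^\perp|\qquad\text{for all }\xi\in S^{n-1}.\tag{1}$$
Let $\mathrm{SIM}_n$ be the same supremum over pairs that satisfy both (1) and
$$|P_{\xi^\perp}K|\le |P_{\xi^\perp}L|\qquad\text{for all }\xi\in S^{n-1}.\tag{2}$$

### Known results

- By the solution of the Busemann–Petty problem, $\mathrm{BP}_n=1$ exactly when $n\le4$; see [GKS] and its references. Ball's cube slicing theorem gives $\liminf \mathrm{BP}_n\ge\sqrt{e/2}$ [B1]. The slicing theorem of Klartag and Lehec [KL] gives $\mathrm{BP}_n\le C$.
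- Under (2) alone, which is Shephard's problem, Ball [B3] proved that $|K|\le C\sqrt n\,|L|$ and that this order is sharp.
- Zvavitch [Z, Theorem 1.1] proved that $\mathrm{SIM}_n>1$ for $n\ge5$. His bodies are small perturbations of a cylinder, and he gives no quantitative lower bound for $\mathrm{SIM}_n-1$. To our knowledge this is the best previous result on the simultaneous problem.
- For a fixed $k<n$, comparison of $k$-dimensional sections implies comparison of volumes if $k\le3$ (Lin, Liu and Xiong [LLX]), but not if $k\ge4$ (Bourgain and Zhang [BZ], Koldobsky [Ko]). Comparison of $k$-dimensional projections does not imply it if $k\ge2$ (Goodey and Zhang [GZ]).

### New results

**Theorem 1.** *For every $n\ge2$ and $0<\varepsilon<1$ there are bodies $K,L\subset\mathbb R^n$ such that, for all $\xi\in S^{n-1}$,*
$$|K\cap\xi^\perp|\le|L\cap\xi^\perp|,\qquad |P_{\xi^\perp}K|\le \frac{C}{\varepsilon^{12}\sqrt n}\,|P_{\xi^\perp}L|,$$
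*and yet $|K|\ge(1-\varepsilon)\,\mathrm{BP}_n\,|L|$. Consequently*
$$(1-Cn^{-1/24})\,\mathrm{BP}_n\le \mathrm{SIM}_n\le \mathrm{BP}_n .$$
*In particular, $\mathrm{BP}_n-\mathrm{SIM}_n\to0$ and $\liminf \mathrm{SIM}_n\ge\sqrt{e/2}>1.16$.*

The volume ratio cannot exceed $\mathrm{BP}_n$, and the order $1/\sqrt n$ is optimal by [B3]. So a single pair is nearly extremal for the Busemann–Petty problem and extremal in order for Shephard's problem. We do not claim that the exponents $12$ and $1/24$ are optimal, and we do not determine $\mathrm{BP}_n$ itself.

The second theorem strengthens Zvavitch's theorem in each fixed dimension.

**Theorem 2.** *For every $n\ge5$ there are bodies of revolution $K,L\subset\mathbb R^n$ with $|K|>|L|$ such that, for all linear subspaces $E$,*
$$|K\cap E|<|L\cap E|\quad\text{if }4\le\dim E\le n-1,$$
$$|P_EK|<|P_EL|\quad\text{if }2\le\dim E\le n-1.$$

Comparison of one-dimensional sections or projections forces $K\subset L$. Together with [LLX], Theorem 2 therefore settles the problem for every combination of dimensions. For $n\ge5$ and $\mathcal S,\mathcal P\subset\{1,\dots,n-1\}$, comparison of all sections with dimension in $\mathcal S$ and all projections with dimension in $\mathcal P$ implies comparison of volumes if and only if $\mathcal S\cap\{1,2,3\}\ne\emptyset$ or $1\in\mathcal P$.

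### Method

To prove Theorem 1 we start with an arbitrary pair satisfying (1). We cut $L$ by $2n$ slabs so that all its projections become large. Kashin's vectors and a Minkowski-type variational problem were used for this purpose by Ball [B3]. The cut may remove almost all the volume. The main point is that, after a linear correction, the uniform measure nevertheless moves little in Wasserstein distance. We then add Gaussian noise to $K$. This makes its projections small, and it repairs (1) in the directions where the sections of $L$ have changed.

## 2. Quoted facts

A measure, or a body with its uniform probability measure, is *isotropic* if it is centered and has covariance $I$. We write $W_2$ for the quadratic Wasserstein distance, $h$ for differential entropy, and $Z$ for a standard Gaussian vector. For a random vector $X$ put $X_\xi=\langle X,\xi\rangle$. The density of a real random variable $U$ is $f_U$.

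Let $\psi=\psi_n\ge1$ be the least number such that
$$\operatorname{Var}_\mu\varphi\le\psi^2\int|\nabla\varphi|^2\,d\mu$$
for all isotropic log-concave $\mu$ on $\mathbb R^n$ and all locally Lipschitz $\varphi$.

**(F1)** $\psi_n\le C$. This is the Kannan–Lovász–Simonovits conjecture, recently proved; see Bizeul–Klartag–Lehec [BKL, Theorem 1.1] and Balasubramanian–Kasiviswanathan [BK].

We keep $\psi$ explicit and use (F1) only in the last step. Klartag's earlier bound $\psi_n\le C\sqrt{\log n}$ [Kl] gives the projection estimate of Theorem 1 with an extra factor $\log^3n$. That already proves the last sentence of Theorem 1.

**(F2)** [Li] If $\mu$ is isotropic and log-concave and $\nu\ll\mu$ is a probability measure, then $W_2(\mu,\nu)\le2\psi\,\chi(\nu|\mu)$, where $\chi(\nu|\mu)=\|d\nu/d\mu-1\|_{L^2(\mu)}$.

**(F3)** [CFP] If $X_1,\dots,X_m$ are independent copies of an isotropic log-concave vector in $\mathbb R^n$, then $W_2^2\big(m^{-1/2}\sum_j X_j,\,Z\big)\le\psi^2n/m$.

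**(F4)** [Ka] There is an absolute $\kappa\in(0,1)$ such that every $\mathbb R^n$ has two orthonormal bases, listed together as $u_1,\dots,u_{2n}$, with $\sum_i|\langle u_i,\xi\rangle|\ge\kappa\sqrt n\,|\xi|$ for all $\xi$. After rotating one basis slightly and decreasing $\kappa$, we may assume that no two of the $u_i$ are parallel.

**(F5)** [H] An even log-concave random variable satisfies $\frac1{12}\le f_U(0)^2\,\mathbb EU^2\le\frac12$.

**(F6)** [B2] If $f$ is an even log-concave probability density and $p\ge1$, then $x\mapsto\big(p\int_0^\infty r^{p-1}f(rx)\,dr\big)^{-1/p}$ is a norm.

We also use the standard facts that marginals and convolutions of log-concave functions are log-concave, and that isotropic log-concave random variables have uniformly exponential tails.

## 3. Making all projections large

**Proposition 3.** *Let $L$ be an isotropic body and $0<\delta\le\kappa/4$. There is a body $L'$ such that, with $Y$ and $Y'$ uniform on $L$ and $L'$,*
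$$W_2(Y,Y')\le\delta\sqrt n,\qquad \operatorname{Cov}(Y')\le I,\qquad |L'|\ge e^{-\delta n}|L|,$$
*and*
$$|P_{\xi^\perp}L'|\ge c\,(\delta/\psi)^{2.1}\sqrt n\,|L'|\qquad\text{for all }\xi\in S^{n-1}.$$

We first introduce a linearly invariant distance. For an even log-concave probability measure $\mu$ with a density, let $A_\mu$ be its covariance and $\tilde\mu$ its image under $A_\mu^{-1/2}$. Put $d=d_1+d_2$, where
$$d_1(\mu,\nu)=\min_{O\in O(n)}W_2(\tilde\mu,O\tilde\nu),\qquad d_2(\mu,\nu)=\big\|\log (A_\mu^{-1/2}A_\nu A_\mu^{-1/2})\big\|_{HS}.$$
Both are pseudometrics: $O(n)$ acts by isometries of $W_2$, and $d_2$ is the usual Riemannian distance between positive definite matrices [Bh, Chapter 6]. Both are unchanged when the same invertible linear map is applied to $\mu$ and $\nu$.

**Lemma 4.** *If $\chi=\chi(\nu|\mu)\le1/(4\psi)$, then $d(\mu,\nu)\le8\psi\chi$.*

*Proof.* We may assume that $\mu$ is isotropic. Put $B=A_\nu-I$. The Cauchy–Schwarz and Poincaré inequalities give
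$$\|B\|_{HS}^2=\int\langle Bx,x\rangle\,d(\nu-\mu)\le\chi\sqrt{\operatorname{Var}_\mu\langle Bx,x\rangle}\le2\psi\chi\|B\|_{HS}.$$
Thus $\|B\|_{HS}\le2\psi\chi\le\frac12$, and $d_2\le2\|B\|_{HS}\le4\psi\chi$. Also
$$W_2(\nu,\tilde\nu)\le\|A_\nu^{1/2}-I\|_{HS}\le\|B\|_{HS}.$$
With (F2), this gives $d_1\le4\psi\chi$. ∎

*Proof of Proposition 3.* Let $\mu$ be the law of $Y$. For $t\in[\frac12,\infty)^{2n}$ put
$$L_t=\{x\in L:|\langle x,u_i\rangle|\le t_i\text{ for all }i\},\qquad D(t)=\log\frac{|L|}{|L_t|}.$$

**Step 1: a log-concave path from $L$ to $L_t$.** Let $W(x)=\sum_i(|\langle x,u_i\rangle|-t_i)_+$. For $\beta\ge0$, let $\mu_\beta$ be the probability measure proportional to $e^{-\beta W}\mu$. It is even and log-concave. Put
$$e(\beta)=\int W\,d\mu_\beta=-\frac{d}{d\beta}\log\int e^{-\beta W}d\mu .$$
Then
$$e'(\beta)=-\operatorname{Var}_{\mu_\beta}W,\qquad\int_0^\infty e(\beta)\,d\beta=D(t).$$

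Under $\mu_\beta$, the variable $\langle x,u_i\rangle$ has density $g(s)e^{-\beta(|s|-t_i)_+}$, where $g$ is even and log-concave. So $g$ is nonincreasing on $[0,\infty)$, and $2t_ig(t_i)\le1$. The $i$-th term of $e(\beta)$ is therefore at most $2g(t_i)\beta^{-2}\le2\beta^{-2}$. Since $e$ is nonincreasing and $\mu$ is isotropic,
$$e(\beta)\le\min\{e(0),\,4n\beta^{-2}\},\qquad e(0)\le2n.\tag{3}$$

Integrating (3) gives $D(t)\le4\sqrt{n\,e(0)}$. For $t=(r,\dots,r)$, exponential tails give $e(0)\le Cne^{-cr}$. Hence, with new constants,
$$D(r,\dots,r)\le Cne^{-cr}.\tag{4}$$

**Step 2: choice of the slabs.** Let $w=c_1(\delta/\psi)^{2.1}$, where $c_1\le\frac12$ is a small absolute constant. Fix a minimizer $t$ of
$$D(t)+w\sum_it_i\qquad\text{over }[\tfrac12,\infty)^{2n}.$$
It exists because this function is continuous and tends to infinity with $|t|$. Comparing with $(r,\dots,r)$ for $r=C\log(1/w)$ and using (4), we get
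$$D(t)\le Cnw\log(1/w).\tag{5}$$
Write $M=L_t$. Let $\nu$ be the uniform probability measure on $M$, and let $A$ be its covariance.

**Step 3: the length of the path.** Since $W$ is bounded on $L$,
$$\chi(\mu_{\beta+s}|\mu_\beta)=s\sqrt{-e'(\beta)}+O(s^2)\qquad(s\downarrow0),$$
uniformly in $\beta$. Also $\chi(\nu|\mu_b)^2=\mu_b(M)^{-1}-1\to0$ as $b\to\infty$. Apply Lemma 4 along a partition of $[0,b]$, let its mesh tend to zero, and then let $b\to\infty$. This yields
$$d(\mu,\nu)\le8\psi\int_0^\infty\sqrt{-e'(\beta)}\,d\beta .$$

Put $\omega(\beta)=w+\beta+w\beta^{3/2}$. Integration by parts, (3) and (5) give
$$\int_0^\infty(-e')\,\omega\,d\beta=w\,e(0)+D(t)+\tfrac32w\int_0^\infty\beta^{1/2}e(\beta)\,d\beta\le Cnw\log(1/w).$$
Splitting the integral at $w^{-2}$ gives $\int_0^\infty d\beta/\omega\le\log(1+w^{-3})+2$. By Cauchy–Schwarz,
$$d(\mu,\nu)\le C\psi\sqrt{nw}\,\log(1/w)\le C\psi\,w^{1/2.1}\sqrt n .$$
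If $c_1$ is small enough, this and (5) give
$$d(\mu,\nu)\le\delta\sqrt n,\qquad D(t)\le\delta n/2.\tag{6}$$
In particular, $\|\log A\|_{HS}=d_2(\mu,\nu)\le\delta\sqrt n$.

**Step 4: the facets of $M$.** Let $J=\{i:t_i=\frac12\}$. For $i\in J$ we have $\langle Au_i,u_i\rangle\le\frac14$. Jensen's inequality then gives $\langle(\log A)u_i,u_i\rangle\le-\log4<-1$. Hence
$$\#J\le\sum_i|(\log A)u_i|^2=2\|\log A\|_{HS}^2\le2\delta^2n .$$
By (F4) and Cauchy–Schwarz, every unit vector $\xi$ satisfies
$$\sum_{i\notin J}|\langle u_i,\xi\rangle|\ge\kappa\sqrt n-\sqrt{2\,\#J}\ge\tfrac\kappa2\sqrt n .$$

Let $i\notin J$ and $v_i(r)=|M\cap\{\langle x,u_i\rangle=r\}|$. For small $s>0$ it is admissible to replace $t_i$ by $t_i-s$. By minimality, this multiplies the volume by at most $e^{-ws}$. Thus
$$2\int_{t_i-s}^{t_i}v_i(r)\,dr\ge(1-e^{-ws})|M|.$$
The function $v_i$ is upper semicontinuous, so $v_i(t_i)\ge w|M|/2$. Therefore $M$ has facets of at least this area with the distinct outer normals $\pm u_i$, $i\notin J$. Cauchy's projection formula gives
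$$|P_{\xi^\perp}M|\ge\sum_{i\notin J}v_i(t_i)\,|\langle u_i,\xi\rangle|\ge\tfrac\kappa4\,w\sqrt n\,|M|.\tag{7}$$

**Step 5: linear correction.** Let $O$ attain the minimum in $d_1(\mu,\nu)$, and let $a_1,\dots,a_n$ be the eigenvalues of $A$. Set
$$T=O\min(I,A^{-1/2}),\qquad L'=TM,$$
where the minimum is taken eigenvalue by eigenvalue. Then $\|T\|_{op}\le1$ and $\operatorname{Cov}(Y')=O\min(A,I)O^{\mathsf T}\le I$. Comparing $T$ with $OA^{-1/2}$ gives
$$W_2(Y,Y')\le d_1(\mu,\nu)+\Big(\sum_j(1-\sqrt{a_j})_+^2\Big)^{1/2}\le d_1(\mu,\nu)+\tfrac12d_2(\mu,\nu)\le\delta\sqrt n .$$
Also $\log|\det T|\ge-\frac12\sum_j|\log a_j|\ge-\delta n/2$. With (6), this gives $|L'|\ge e^{-\delta n}|L|$.

Finally, $|M+[0,y]|-|M|=|y|\,|P_{y^\perp}M|$ for every $y\ne0$, and likewise for $L'$. For a unit vector $\xi$ take $y=T^{-1}\xi$, so that $|y|\ge1$. By (7),
$$\frac{|P_{\xi^\perp}L'|}{|L'|}=|y|\,\frac{|P_{y^\perp}M|}{|M|}\ge\tfrac\kappa4\,w\sqrt n .\qquad∎$$

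## 4. Making all projections small

The next lemma says that a little Gaussian noise costs little entropy per coordinate. For a related use of the Poincaré inequality along the heat flow, see Ball and Nguyen [BN].

**Lemma 5.** *Let $X$ be uniform on an isotropic body and independent of $Z$. For $0<\sigma\le1$,*
$$h(X+\sigma Z)\le h(X)+6(\psi\sigma)^{2/3}n .$$

*Proof.* Let $e^{-V}$ be the density of $R=X+\sigma Z$. The function $V$ is smooth and convex, its gradient grows at most linearly, and $\sigma\nabla V(R)=\mathbb E[Z\mid R]$. Put
$$q=q(\sigma)=\sigma^2\,\mathbb E|\nabla V(R)|^2=\sigma\,\mathbb E\langle\nabla V(R),Z\rangle .$$
De Bruijn's identity reads $\frac d{d\sigma}h(X+\sigma Z)=q(\sigma)/\sigma$.

Let $\bar X$ have the law of the average of $m$ independent copies of $X$. By (F3), we can couple $\bar X$ with $Z$, independently of $X$, so that
$$\mathbb E|Z-\sqrt m\,\bar X|^2\le\psi^2n/m.$$
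Jensen's inequality gives $\mathbb EV(\bar X)\le\mathbb EV(X)\le\mathbb EV(R)$. Integration by parts gives $\mathbb E\langle\nabla V(R),R\rangle=n$. Hence, by convexity of $V$,
$$\mathbb E\langle\nabla V(R),\bar X\rangle\le\mathbb E\langle\nabla V(R),R\rangle+\mathbb EV(\bar X)-\mathbb EV(R)\le n .$$

Writing $Z=\sqrt m\,\bar X+(Z-\sqrt m\,\bar X)$, we obtain
$$q\le\sigma\sqrt m\,n+\sqrt{q\,\psi^2n/m},\qquad\text{and so}\qquad q\le2\sigma\sqrt m\,n+\psi^2n/m .$$
The choice $m=\lceil(\psi^2/\sigma)^{2/3}\rceil$ gives $q(\sigma)\le4(\psi\sigma)^{2/3}n$. By dominated convergence, $h(X+\sigma Z)\to h(X)$ as $\sigma\downarrow0$. Integrating de Bruijn's identity completes the proof. ∎

We return from densities to bodies by Ball's construction (F6).

**Lemma 6.** *Let $f$ be an even, positive, log-concave Schwartz probability density on $\mathbb R^n$. There is a body $K_f$ such that, for all unit vectors $\xi$,*
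$$|K_f\cap\xi^\perp|=\int_{\xi^\perp}f,\qquad |P_{\xi^\perp}K_f|\le\frac12\int_{\mathbb R^n}|\partial_\xi f|,\qquad|K_f|^{\frac{n-1}n}\ge e^{-h(f)/n}.$$

*Proof.* Let $K_f$ be the unit ball of the norm $N$ given by
$$N(x)^{-(n-1)}=(n-1)\int_0^\infty r^{n-2}f(rx)\,dr.\tag{8}$$
The first assertion follows by polar integration in $\xi^\perp$.

Parametrize $\partial K_f$ by $u/N(u)$, $u\in S^{n-1}$. The outer unit normal times the area element is then $N(u)^{-n}\nabla N(u)\,du$. Cauchy's formula and differentiation of (8) give
$$|P_{\xi^\perp}K_f|=\frac12\int_{S^{n-1}}N^{-n}|\partial_\xi N|\,du=\frac12\int_{S^{n-1}}\Big|\int_0^\infty r^{n-1}(\partial_\xi f)(ru)\,dr\Big|\,du .$$
This implies the second assertion.

For the third, fix $u$ and put $F(r)=(n-1)\int_0^rs^{n-2}f(su)\,ds$. Since $f$ is nonincreasing along rays, $F(r)\ge r^{n-1}f(ru)$. Hence
$$\big(F^{\frac n{n-1}}\big)'(r)\ge n\,r^{n-1}f(ru)^{\frac n{n-1}}.$$
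Integrating in $r$ and $u$, and then applying Jensen's inequality, we get
$$|K_f|\ge\int f^{\frac n{n-1}}\ge e^{-h(f)/(n-1)}.\qquad∎$$

**Lemma 7.** *Let $U,V$ be even log-concave random variables with $\mathbb EU^2=1$ and $\mathbb E|U-V|\le\tau^3$, where $0<\tau<\frac15$. Then $f_V(0)\ge(1-5\tau)f_U(0)$.*

*Proof.* Put $a=f_U(0)$. By (F5), $12^{-1/2}\le a\le2^{-1/2}$. A log-concave variable has nondecreasing hazard rate, so
$$f_U(\tau)\ge2a\,\mathbb P(U>\tau)\ge a(1-2a\tau).$$
The function $\varphi(x)=(\tau-|x|)_+$ is $1$-Lipschitz and has integral $\tau^2$. Therefore
$$\tau^2f_V(0)\ge\mathbb E\varphi(V)\ge\mathbb E\varphi(U)-\tau^3\ge\tau^2f_U(\tau)-\tau^3 .$$
Thus $f_V(0)\ge a(1-\sqrt2\,\tau-\sqrt{12}\,\tau)\ge(1-5\tau)a$. ∎

## 5. Proof of Theorem 1

Define
$$\mathsf s(K,L)=\Big(\frac{|K|}{|L|}\Big)^{\frac{n-1}n}\min_\xi\frac{|L\cap\xi^\perp|}{|K\cap\xi^\perp|},\qquad \mathsf p(K,L)=\Big(\frac{|K|}{|L|}\Big)^{\frac{n-1}n}\min_\xi\frac{|P_{\xi^\perp}L|}{|P_{\xi^\perp}K|}.$$
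These numbers are unchanged by dilating either body, and by applying one invertible linear map to both. By dilation, $\sup\mathsf s(K,L)=\mathrm{BP}_n^{(n-1)/n}$. We prove a statement about every pair.

**Theorem 8.** *For all bodies $K,L\subset\mathbb R^n$ and $0<\varepsilon<1$, there are bodies $K',L'\subset\mathbb R^n$ with*
$$\mathsf s(K',L')\ge(1-\varepsilon)\,\mathsf s(K,L),\qquad\mathsf p(K',L')\ge c\,\varepsilon^{12}\psi_n^{-6}\sqrt n\;\mathsf s(K,L).$$

*Proof.* Put $\lambda=\mathsf s(K,L)$ and
$$\tau=\frac{\kappa\varepsilon}{18},\qquad\delta=\frac{\tau^5}\psi,\qquad\sigma=\frac{\tau^{3/2}}{\sqrt6\,\psi}.$$
We may assume that $L$ is isotropic and that $|L|^{1/n}=\lambda|K|^{1/n}$. Let $X,Y$ be uniform on $K,L$. For unit $\xi$ we have $f_{X_\xi}(0)=|K\cap\xi^\perp|/|K|$, and similarly for $Y$. The definition of $\lambda$ therefore gives
$$f_{X_\xi}(0)\le f_{Y_\xi}(0)\qquad\text{for all }\xi\in S^{n-1}.\tag{9}$$
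By (F5), it follows that $\Sigma=\operatorname{Cov}(X)\ge\frac16I$.

**The bodies.** Take $L'$ and $Y'$ from Proposition 3, and couple $Y,Y'$ optimally. The matrix
$$\Delta=\mathbb E\,(Y-Y')\otimes(Y-Y')$$
has trace at most $\delta^2n$. Let $G$ be a centered Gaussian vector with covariance $2\tau^{-6}\Delta$, and take $X,Z,G$ independent. Let $f$ be the density of
$$X'=X+\sigma Z+G.$$
It satisfies the hypotheses of Lemma 6. Put $K'=K_f$.

**Volumes.** We have $6\sigma^2\Sigma\ge\sigma^2I$, and adding independent noise does not decrease entropy. Lemma 5, applied to $\Sigma^{-1/2}X$, gives
$$h(X+\sigma Z)\le h(X+\sqrt6\,\sigma\,\Sigma^{1/2}Z)\le\log|K|+6\tau n .$$
By the data processing inequality for mutual information $\mathcal I$,
$$h(X')-h(X+\sigma Z)=\mathcal I(G;X')\le\mathcal I(G;G+\sigma Z)=\tfrac12\log\det\big(I+2\tau^{-6}\sigma^{-2}\Delta\big).$$
The right side is at most $\tau^{-6}\sigma^{-2}\delta^2n=6\tau n$. Thus $h(X')\le\log|K|+12\tau n$. Lemma 6 and Proposition 3 now give
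$$\Lambda:=|K'|^{\frac{n-1}n}\,|L'|^{\frac1n}\ge e^{-12\tau}|K|^{-\frac1n}\cdot e^{-\delta}|L|^{\frac1n}\ge e^{-13\tau}\lambda.\tag{10}$$

**Sections.** We claim that
$$f_{Y'_\xi}(0)\ge(1-5\tau)f_{X'_\xi}(0)\qquad\text{for every }\xi\in S^{n-1}.\tag{11}$$
Convolution does not increase the maximum of a density, and all densities here are maximal at $0$.

If $\langle\Delta\xi,\xi\rangle\le\tau^6$, then $\mathbb E|Y_\xi-Y'_\xi|\le\tau^3$. In this case (11) follows from Lemma 7, (9) and $f_{X'_\xi}(0)\le f_{X_\xi}(0)$.

Otherwise $G_\xi$ has variance at least $2$. Using (F5) and $\operatorname{Cov}(Y')\le I$, we get
$$f_{X'_\xi}(0)\le\frac1{\sqrt{4\pi}}<\frac1{\sqrt{12}}\le f_{Y'_\xi}(0).$$
This proves (11).

Since $|K'\cap\xi^\perp|=f_{X'_\xi}(0)$, inequalities (10) and (11) give
$$\mathsf s(K',L')=\Lambda\min_\xi\frac{f_{Y'_\xi}(0)}{f_{X'_\xi}(0)}\ge(1-18\tau)\lambda\ge(1-\varepsilon)\lambda .$$

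**Projections.** The density $f$ is the convolution of a probability measure with the density $\gamma_\sigma$ of $\sigma Z$. By Lemma 6,
$$|P_{\xi^\perp}K'|\le\frac12\int|\partial_\xi\gamma_\sigma|=\frac1{\sqrt{2\pi}\,\sigma}.$$
With (10) and Proposition 3, this gives
$$\mathsf p(K',L')=\Lambda\min_\xi\frac{|P_{\xi^\perp}L'|/|L'|}{|P_{\xi^\perp}K'|}\ge c\,\lambda\,\sigma\,(\delta/\psi)^{2.1}\sqrt n\ge c\,\lambda\,\varepsilon^{12}\psi^{-6}\sqrt n .\qquad∎$$

*Proof of Theorem 1.* Choose a pair with $\lambda=\mathsf s(K,L)\ge(1-\varepsilon/4)\,\mathrm{BP}_n^{(n-1)/n}$. Apply Theorem 8 with $\varepsilon/4$, and dilate $K'$ so that
$$\big(|K'|/|L'|\big)^{\frac{n-1}n}=(1-\varepsilon/4)\lambda.$$
Then $(K',L')$ satisfies (1). By (F1), $|P_{\xi^\perp}L'|\ge c\,\varepsilon^{12}\sqrt n\,|P_{\xi^\perp}K'|$ for all $\xi$. Since $n/(n-1)\le2$,
$$|K'|/|L'|\ge(1-\varepsilon/4)^4\,\mathrm{BP}_n\ge(1-\varepsilon)\,\mathrm{BP}_n .$$

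For $\varepsilon=Cn^{-1/24}$ with $C$ large enough, the pair also satisfies (2). This proves the lower bound on $\mathrm{SIM}_n$, which is trivial when $Cn^{-1/24}\ge1$. The upper bound holds by definition. The last assertions follow from $\mathrm{BP}_n\le C$ and $\liminf\mathrm{BP}_n\ge\sqrt{e/2}$. ∎

## 6. Proof of Theorem 2

This section is independent of Sections 2–5. As in [Z], we perturb a body close to a cylinder and then contract slightly. We take $L$ to be a truncated double cone. Its profile has constant slope, which lets us treat projections of all dimensions at once.

For a smooth, positive, nonincreasing, concave function $r$ on $[0,1]$, let
$$M_r=\{(x,z)\in[-1,1]\times\mathbb R^{n-1}:|z|\le r(|x|)\}.$$
Writing $\omega_k$ for the volume of the unit $k$-ball, we have $|M_r|=2\omega_{n-1}\int_0^1r^{n-1}$.

Let $2\le k=\dim E\le n-1$. Choose a $(k+1)$-dimensional subspace $F$ containing $E$ and the axis. Then $M_r\cap F=P_FM_r$ is the body of revolution in $F$ with the same profile. In suitable coordinates, $E$ is the hyperplane of $F$ with normal $(\sin\theta,\cos\theta,0,\dots,0)$, where $\theta\in[0,\pi/2]$. Fubini's theorem and Cauchy's formula give
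$$|M_r\cap E|=A_k(r,\theta):=2\omega_{k-1}\int_0^{1/\cos\theta}\big(r(y\cos\theta)^2-y^2\sin^2\theta\big)_+^{\frac{k-1}2}dy,$$
$$|P_EM_r|=P_k(r,\theta):=\omega_k\,r(1)^k\sin\theta+\int_0^1r^{k-1}H(-r')\,dx,$$
where $1/0=\infty$ and
$$H(p)=H_{k,\theta}(p)=\int_{S^{k-1}}|p\sin\theta+u_1\cos\theta|\,du.$$

Fix $\alpha$ with $\frac{n-2}{n-1}<\alpha<\frac{n-1}n$. Then
$$k-1<k\alpha\quad(k\le n-1),\qquad n-1>n\alpha.\tag{12}$$
Put
$$g_m(x)=(1-x)(3x-1+2m),\qquad r_{\eta,s}(x)=1-\eta x+s\,g_m(x).$$
For $0\le m<\frac12$, the function $g_m$ is concave, $g_m(0)<0$, $g_m(1)=0$ and $\int_0^1g_m=m$. We choose small positive $m,\eta,s$, in this order, and set
$$L=M_{r_{\eta,0}},\qquad K=e^{-\alpha ms}M_{r_{\eta,s}}.$$
For fixed $\eta\in(0,1)$ and small $s\ge0$, the profile is positive, decreasing and concave, so these are bodies.

**Sections and the choice of $m$.** Let $4\le k\le n-1$. With $r=r_{\eta,s}$,
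$$\partial_sA_k=2(k-1)\omega_{k-1}\int_0^{1/\cos\theta}(rg_m)(y\cos\theta)\,\big(r(y\cos\theta)^2-y^2\sin^2\theta\big)_+^{\frac{k-3}2}dy .$$
For $(\eta,s)$ near $(0,0)$, the integrand is bounded and vanishes for $y>3$. By dominated convergence, $\partial_s\log A_k$ is jointly continuous in $(\theta,\eta,s)$, including at $\theta=\pi/2$.

At $\eta=s=0$ this derivative has the form $a_k(\theta)+m\,b_k(\theta)$. Here $a_k,b_k$ are continuous and independent of $m$, with $a_k(0)=0$ and $b_k(0)=k-1$.

We claim that $a_k<0$ on $(0,\pi/2]$. At $\theta=\pi/2$ it is a positive multiple of $g_0(0)=-1$. For $0<\theta<\pi/2$, put $v(x)=(1-x^2\tan^2\theta)_+^{(k-3)/2}$. Then $a_k(\theta)$ is a positive multiple of
$$\int_0^1g_0v\,dx=\int_0^1g_0(x)\big(v(x)-v(\tfrac13)\big)\,dx .$$
This is negative, because $g_0<0$ on $[0,\frac13)$, $g_0>0$ on $(\frac13,1)$, and $v$ is continuous, nonincreasing and nonconstant.

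By (12), $b_k<k\alpha$ in a neighborhood of $\theta=0$. Outside that neighborhood, $a_k$ is bounded above by a negative constant. We can therefore fix $m\in(0,\frac12)$ so small that $a_k+mb_k<k\alpha m$ on $[0,\pi/2]$ for all $4\le k\le n-1$. By compactness, for all sufficiently small $\eta$ and $s$,
$$\partial_s\log A_k<k\alpha m\qquad(0\le\theta\le\pi/2,\ \ 4\le k\le n-1).\tag{13}$$

**Volume and the choice of $\eta$.** From now on write $g=g_m$ and $r=1-\eta x$. For $2\le k\le n$, put
$$Q_k=(k-1)\,\frac{\int_0^1r^{k-2}g}{\int_0^1r^{k-1}}.$$
As $\eta\to0$, $Q_k\to(k-1)m$. By (12), we can fix $\eta>0$ so small that (13) holds for small $s$, and
$$0<Q_k<k\alpha m\quad(2\le k\le n-1),\qquad\partial_s\log|M_{r_{\eta,s}}|\Big|_{s=0}=Q_n>n\alpha m.\tag{14}$$

**Projections.** Let $2\le k\le n-1$. For $p>0$ and any $\theta\in[0,\pi/2]$, the set where $p\sin\theta+u_1\cos\theta=0$ is null in $S^{k-1}$. Thus
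$$H'(p)=\sin\theta\int_{S^{k-1}}\operatorname{sgn}(p\sin\theta+u_1\cos\theta)\,du$$
is jointly continuous in $(p,\theta)$. It is nonnegative because $H$ is even and convex. Since $\eta>0$, it follows that $\partial_s\log P_k$ is jointly continuous in $(\theta,s)$ for small $s$.

Using $g(1)=0$ and integrating by parts, we find at $s=0$ that
$$\begin{aligned}\partial_sP_k&=(k-1)H(\eta)\int_0^1r^{k-2}g-H'(\eta)\int_0^1r^{k-1}g'\\&=(k-1)\big(H(\eta)-\eta H'(\eta)\big)\int_0^1r^{k-2}g+H'(\eta)\,g(0)\\&\le Q_k\,H(\eta)\int_0^1r^{k-1}\ \le\ Q_kP_k .\end{aligned}$$
The inequalities use $H'(\eta)\ge0$, $g(0)<0$ and $Q_k>0$.

**Conclusion.** By (13), (14) and compactness, there is $s_0>0$ such that on $[0,s_0]$, for all $\theta$ and all $k$ in the respective ranges,
$$\partial_s\log A_k<k\alpha m,\qquad\partial_s\log P_k<k\alpha m,\qquad\partial_s\log|M_{r_{\eta,s}}|>n\alpha m .$$
Dilation by $e^{-\alpha ms}$ multiplies $k$-dimensional volumes by $e^{-k\alpha ms}$. Integrating these three inequalities over $[0,s_0]$ proves Theorem 2 with $s=s_0$. ∎
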